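\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\RZ}{\mathbb{R}\mathcal{Z}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\row}{row}

\begin{document}
\title[The cohomology formula for real toric objects]{A short proof of the cohomology formula for real toric objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
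We give short proofs of two theorems of Choi and Park.
\begin{enumerate}
\item We determine the cohomology ring of a real toric space over any commutative ring in which $2$ is a unit. This covers small covers, real toric manifolds and real topological toric manifolds. The proof consists of a finite Fourier expansion and a deformation retraction of the orbit space.
\item For each odd $q>1$, we obtain infinitely many real toric manifolds with an integral cohomology class of order $q$, by blowing up projective spaces in codimension two.
\end{enumerate}
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The real points of a compact smooth toric variety of complex dimension $n$ form a closed $n$-manifold with an action of $\Z_2^n$, called a \emph{real toric manifold}. Its topological relatives are the \emph{small covers} of \cite{DJ91} and the \emph{real topological toric manifolds} of \cite{IFM}. All of these are \emph{real toric spaces} $M(K,\lambda)$, built from a simplicial complex $K$ and a matrix $\Lambda$ over $\Z_2$ with one column $\lambda(i)$ for each vertex $i$ of $K$.

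The mod $2$ cohomology ring of a small cover was found in \cite{DJ91}. Away from the prime $2$, there are two basic questions.

\begin{question}\label{que:ring}
Let $G$ be a commutative ring in which $2$ is a unit, such as $\Q$ or $\Z_q=\Z/q\Z$ with $q$ odd. What is the ring $H^\ast(M(K,\lambda);G)$?
\end{question}

\begin{question}\label{que:torsion}
Which odd numbers occur as orders of integral cohomology classes of real toric manifolds?
\end{question}

Suciu and Trevisan \cite{Su}, \cite{Tr} expressed the rational Betti numbers of a small cover through the full subcomplexes $K_\omega$, where $\omega$ runs over the row space of $\Lambda$. Choi and Park \cite{CP17} then treated both questions. They described the ring by a differential graded algebra (their Theorem~4.5), obtained
\begin{equation}\label{eqn:additive}
H^p(M(K,\lambda);G)\cong\bigoplus_{\omega\in\row\Lambda}\widetilde H^{p-1}(K_\omega;G)
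\end{equation}
for $G=\Q$ and $\Z_q$ (Theorem~4.6), and showed that every odd order occurs (Theorem~5.10). In \cite{CP20} they sharpened the ring formula: for every real toric space and every $G$ as above, the product on \eqref{eqn:additive} is induced by simplicial maps from $K_{\omega+\eta}$ to the join $K_\omega\star K_\eta$.

Both papers start from Cai's theorem \cite{Ca} on the cohomology ring of the real moment-angle complex and pass to the quotient by the transfer. The group action does not respect the product of Cai's algebra, and in \cite{CP20} a further case analysis of products of monomials is used to locate the cup product. The stable splitting of \cite{CKT} also rests on Cai's theorem and the transfer. Cai and Choi \cite{CC} use a shelling of $K$ to compute the integral cohomology groups. Franz \cite{Fr} uses Borel constructions and Eilenberg--Zilber maps to obtain a multiplicative model for free quotients over any ring. These last two results also cover the prime $2$, which is not considered here.

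We prove the sharpened formula directly from the description of $M(K,\lambda)$ as $2^n$ copies of its orbit space $P$ glued along subspaces $F_i$. There are two steps.
\begin{enumerate}
\item A cochain on $M(K,\lambda)$ is a function from $\Z_2^n$ to the cochains on $P$. The gluing condition says exactly that its Fourier coefficient at $\omega$ vanishes on $F_\omega=\bigcup_{i\in\omega}F_i$.
\item The pair $(P,F_\omega)$ retracts to a pair with one relative cell for each face of $K_\omega$. On these retracts, the diagonal map that computes the product is already cellular.
\end{enumerate}
Apart from homotopy invariance, we use only the simplicial cup product and the cellular cross product. Cai's theorem, the transfer and the case analysis are not needed. The outcome is Theorem~\ref{thm:main}. The formulation by a differential graded algebra follows as Corollary~\ref{cor:dga}. The wording of that formulation in the 2013 version of \cite{CP17} needs a correction, explained in Remark~\ref{rem:wording}. For Question~\ref{que:torsion}, subdivisions of edges replace the nestohedra and simplicial wedges of \cite{CP17}.

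What we offer is the argument; the theorems are those of Choi and Park, and several ingredients have precedents. The pairs $(P,F_\omega)$ occur in Davis's computation of the homology of a space with a reflection group action \cite{Da87}. Yu \cite{Yu} describes the integral cohomology ring of a real moment-angle manifold by their relative cup products, using a stable splitting and the partial diagonals of \cite{BBCG}. There the product is indexed by $\omega\cup\eta$ rather than by the symmetric difference $\omega+\eta$. Splitting by characters underlies the work of Suciu and Trevisan, and is carried out on cubical cochains in \cite{CP20}.

Section~\ref{sec:spaces} fixes notation. Section~\ref{sec:orbit} carries out the second step above, and Section~\ref{sec:ring} the first. The examples with torsion are in Section~\ref{sec:torsion}.

\section{Real toric spaces}\label{sec:spaces}

Let $K$ be a simplicial complex on $[m]=\{1,\dotsc,m\}$, with $\varnothing\in K$. For $\omega\subseteq[m]$ put $K_\omega=\{\sigma\in K\mid\sigma\subseteq\omega\}$. The group $\Z_2^m$ acts by sign changes on the \emph{real moment-angle complex}
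\[
\RZ_K=\bigl\{x\in[-1,1]^m \bigm| \{i : |x_i|<1\}\in K\bigr\}.
\]

\begin{definition}[\cite{CKT}]
Let $\Lambda=(\lambda(1)\;\dotsb\;\lambda(m))$ be an $n\times m$ matrix of rank $n$ over $\Z_2$. The quotient $M(K,\lambda)=\RZ_K/\ker\Lambda$ is a \emph{real toric space}.
\end{definition}

The setting of \cite{CP17} is the case where $K$ is a star-shaped $(n-1)$-sphere and the columns indexed by each face are linearly independent. We need neither assumption.

We identify a vector of $\Z_2^m$ with its support, so that $\omega+\eta$ is the symmetric difference. Each element $\omega$ of the row space $\row\Lambda$ equals $w\Lambda$ for a unique row vector $w$. Put $\chi_\omega(g)=(-1)^{wg}$ for $g\in\Z_2^n$. These are the $2^n$ characters of $\Z_2^n$, and
\begin{equation}\label{eqn:chi}
\chi_\omega\chi_\eta=\chi_{\omega+\eta},\qquad \chi_\omega(\lambda(i))=-1\iff i\in\omega.
\end{equation}

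Define
\[
P=\RZ_K\cap[0,1]^m,\qquad F_i=\{x\in P\mid x_i=0\},\qquad F_\omega=\bigcup_{i\in\omega}F_i.
\]
Each of these is a union of faces of the cube $[0,1]^m$. The next lemma is the familiar gluing construction of \cite{DJ91}.

\begin{lemma}\label{lem:glue}
The space $M(K,\lambda)$ is the quotient of $P\times\Z_2^n$ by the equivalence relation generated by $(x,g)\sim(x,g+\lambda(i))$ for $x\in F_i$.
\end{lemma}

\begin{proof}
The map $P\times\Z_2^m\to\RZ_K$, $(x,a)\mapsto a\cdot x$, is a continuous surjection of compact Hausdorff spaces, hence a quotient map. We have $a\cdot x=b\cdot y$ exactly when $x=y$ and $a+b\subseteq\{i\mid x\in F_i\}$. Now divide by $\ker\Lambda$.
\end{proof}

\section{Relative cohomology of the orbit space}\label{sec:orbit}

In this section, cochains have coefficients in any commutative ring $G$ with unit. We follow the sign conventions of \cite{Ha}, and recall one fact from its Section~3.B. For finite CW pairs $(X,X')$ and $(Y,Y')$, the cross product $\alpha\times\beta=\mathrm{pr}_1^\ast\alpha\smile\mathrm{pr}_2^\ast\beta$ is a cohomology class of the pair
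\[
(X,X')\times(Y,Y')=(X\times Y,\ X'\times Y\cup X\times Y').
\]
If the cellular cocycles $a,b$ represent $\alpha,\beta$, then $\alpha\times\beta$ is represented by the cocycle $e\times e'\mapsto a(e)b(e')$.

For disjoint $\sigma,\tau\subseteq[m]$, put $\varepsilon(\sigma,\tau)=(-1)^{|\{(i,j)\in\sigma\times\tau\,:\,i>j\}|}$. Let $A_\omega$ be the augmented simplicial cochain complex of $K_\omega$, with degrees raised by one. It has a basis element $[\sigma,\omega]$ of degree $|\sigma|$ for each $\sigma\in K_\omega$, and
\[
d[\sigma,\omega]=\sum_{i\notin\sigma,\ \sigma\cup\{i\}\in K_\omega}\varepsilon(\{i\},\sigma)\,[\sigma\cup\{i\},\omega].
\]
Thus $H^p(A_\omega)=\widetilde H^{p-1}(K_\omega)$, where $\widetilde H^{-1}(K_\varnothing)=G$. Define a map $\ast\colon A_\omega\otimes A_\eta\to A_{\omega+\eta}$ by
\begin{equation}\label{eqn:product}
[\sigma,\omega]\ast[\tau,\eta]=
\begin{cases}
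\varepsilon(\sigma,\tau)\,[\sigma\cup\tau,\omega+\eta],&\text{if }\sigma\cup\tau\in K_{\omega+\eta},\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
In the first case $\sigma\subseteq\omega\setminus\eta$ and $\tau\subseteq\eta\setminus\omega$, so the sign is defined. This is the cochain map induced by the simplicial embedding of $K_{\omega+\eta}$ in the join $K_\omega\star K_\eta$ that sends $\rho$ to $(\rho\cap\omega)\sqcup(\rho\cap\eta)$.

\begin{proposition}\label{prop:retract}
There are isomorphisms $H^\ast(P,F_\omega)\cong H^\ast(A_\omega)$, for $\omega\subseteq[m]$, under which the cup product followed by restriction,
\begin{equation}\label{eqn:relcup}
H^\ast(P,F_\omega)\otimes H^\ast(P,F_\eta)\longrightarrow H^\ast(P,F_{\omega\cup\eta})\longrightarrow H^\ast(P,F_{\omega+\eta}),
\end{equation}
is the map induced by $\ast$.
\end{proposition}

\begin{proof}
Let $r_\omega$ replace every coordinate outside $\omega$ by $1$, and put $P_\omega=r_\omega(P)$. Raising these coordinates linearly to $1$ keeps $P$ in $P$ and $F_\omega$ in $F_\omega$. Hence $r_\omega$ is a deformation retraction of $(P,F_\omega)$ onto the pair $Q_\omega=(P_\omega,P_\omega\cap F_\omega)$. The faces of the cube that lie in $P_\omega$ but not in $F_\omega$ are
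\[
e_\sigma=[0,1]^\sigma\times\{1\}^{[m]\setminus\sigma},\qquad\sigma\in K_\omega.
\]
Orient them by the order of the coordinates. For $\sigma=\{i_1<\dotsb<i_p\}$ we have $\partial e_\sigma=\sum_k(-1)^{k-1}e_{\sigma\setminus\{i_k\}}$ modulo $F_\omega$. So the cellular cochain complex of $Q_\omega$ is $A_\omega$, with $[\sigma,\omega]$ dual to $e_\sigma$. This gives the isomorphisms.

Let $\alpha\in H^\ast(Q_\omega)$ and $\beta\in H^\ast(Q_\eta)$. Their product under \eqref{eqn:relcup} is the restriction of $r_\omega^\ast\alpha\smile r_\eta^\ast\beta$ to $Q_{\omega+\eta}$. By naturality it equals $\delta^\ast(\alpha\times\beta)$, where
\[
\delta\colon Q_{\omega+\eta}\to Q_\omega\times Q_\eta,\qquad \delta(x)=(r_\omega(x),r_\eta(x)).
\]
On $P_{\omega+\eta}$ only the coordinates in $\omega+\eta$ vary, and each of them belongs to exactly one of $\omega$ and $\eta$. So $\delta$ merely sorts these coordinates into two groups. In particular it is cellular, and
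\[
\delta_\ast(e_\rho)=\varepsilon(\rho\cap\omega,\rho\cap\eta)\;e_{\rho\cap\omega}\times e_{\rho\cap\eta}\qquad\text{for }\rho\in K_{\omega+\eta}.
\]
The dual of this formula is \eqref{eqn:product}.
\end{proof}

\section{Cohomology of a real toric space}\label{sec:ring}

From now on $2$ is a unit in $G$. Write $M=M(K,\lambda)$. Triangulate $P$ by the barycentric subdivision of its cubes, and order the vertices. Each $F_i$ is a subcomplex. By Lemma~\ref{lem:glue}, using this ordered triangulation on all $2^n$ copies of $P$ makes $M$ a $\Delta$-complex. We write $C^\ast$ for simplicial cochains with the usual cup product.

\begin{proposition}\label{prop:fourier}
There is an isomorphism of differential graded algebras
\[
C^\ast(M)\cong\bigoplus_{\omega\in\row\Lambda}C^\ast(P,F_\omega),
\]
where the product of elements of the summands $\omega$ and $\eta$ is their cup product on $P$, placed in the summand $\omega+\eta$.
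\end{proposition}

\begin{proof}
A cochain on $M$ is a family $(f_g)_{g\in\Z_2^n}$ of cochains on $P$ such that
\begin{equation}\label{eqn:glue}
f_g-f_{g+\lambda(i)}\ \text{ vanishes on }F_i\quad\text{for all $g$ and $i$}.
\end{equation}
Coboundaries and cup products are computed for each $g$ separately. Since $2^n$ is a unit, the orthogonality of characters gives every family of cochains a unique expansion
\[
f_g=\sum_{\omega\in\row\Lambda}\chi_\omega(g)\,c_\omega,\qquad\text{namely}\quad c_\omega=2^{-n}\sum_g\chi_\omega(g)f_g.
\]
By \eqref{eqn:chi},
\[
f_g-f_{g+\lambda(i)}=2\sum_{\omega\ni i}\chi_\omega(g)\,c_\omega.
\]
Restrict this to $F_i$ and use the uniqueness of the expansion there. We see that \eqref{eqn:glue} holds if and only if $c_\omega$ vanishes on $F_i$ whenever $i\in\omega$, that is, $c_\omega\in C^\ast(P,F_\omega)$ for all $\omega$. Finally, if $(f'_g)$ has coefficients $c'_\eta$, then
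\[
df_g=\sum_\omega\chi_\omega(g)\,dc_\omega,\qquad
f_g\smile f'_g=\sum_{\omega,\eta}\chi_{\omega+\eta}(g)\,c_\omega\smile c'_\eta.\qedhere
\]
\end{proof}

Taking cohomology and applying Proposition~\ref{prop:retract} answers Question~\ref{que:ring}.

\begin{theorem}[Choi--Park \cite{CP17}, \cite{CP20}]\label{thm:main}
Let $M(K,\lambda)$ be a real toric space and $G$ a commutative ring in which $2$ is a unit. Then
\[
H^\ast(M(K,\lambda);G)\cong\bigoplus_{\omega\in\row\Lambda}\widetilde H^{\ast-1}(K_\omega;G)
\]
as graded $G$-algebras, where the product on the right is induced by \eqref{eqn:product}.\qed
\end{theorem}

The ring is now determined. The rest of this section translates the answer into the notation of \cite{CP17}, and is pure algebra.

Let $B$ be the differential graded $G$-algebra with basis $1,t,u$, where
\[
\deg t=0,\quad\deg u=1,\quad dt=u,\quad t^2=t,\quad ut=u,\quad tu=u^2=0.
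\]
Let $R=B^{\otimes m}$ be the graded tensor product, with generators $t_i,u_i$ in the $i$-th factor. A subset as a subscript denotes the product in increasing order. Let $\cI$ be the ideal generated by the $u_\sigma$ with $\sigma\notin K$. Then $R/\cI$ is Cai's algebra over $G$. The $i$-th generator of $\Z_2^m$ acts on the $i$-th factor by the linear map $1\mapsto1$, $t\mapsto1-t$, $u\mapsto-u$. This defines an action on the cochain complex $R/\cI$. Put $\Gamma=\ker\Lambda$.

\begin{corollary}\label{cor:dga}
The cohomology $H((R/\cI)^\Gamma,d)$ of the invariant subcomplex is a graded subalgebra of $H(R/\cI,d)$, and it is isomorphic to $H^\ast(M;G)$.
\end{corollary}

\begin{proof}
As in \cite{CP20}, use the basis $1$, $s=2t-1$, $v=2u$ of $B$. The involution negates $s$ and $v$, and
\[
ds=v,\quad s^2=1,\quad vs=v,\quad sv=-v,\quad v^2=0.
\]
Identifying $v_\sigma s_{\omega\setminus\sigma}$ with $[\sigma,\omega]$ gives $R/\cI=\bigoplus_{\omega\subseteq[m]}A_\omega$ as complexes. An element $a\in\Z_2^m$ acts on $A_\omega$ by $(-1)^{|a\cap\omega|}$. Hence $(R/\cI)^\Gamma$ is the sum of the $A_\omega$ with $\omega\in\Gamma^\perp=\row\Lambda$. By Theorem~\ref{thm:main}, it suffices to show that the product of $R/\cI$ is cochain homotopic to $\ast$.

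Let $\mu\colon B\otimes B\to B$ be the product. Let $\nu$ agree with $\mu$ on basis tensors, except that $\nu(v\otimes s)=\nu(s\otimes v)=0$. Identify $R\otimes R$ with $(B\otimes B)^{\otimes m}$ using the Koszul signs. Then $\mu^{\otimes m}$ induces the product of $R/\cI$, and $\nu^{\otimes m}$ induces \eqref{eqn:product}. Put $h(v\otimes v)=-v$, and $h=0$ on the other basis tensors. From $d(s\otimes v)=v\otimes v=-d(v\otimes s)$ we get $\mu-\nu=dh+hd$. Therefore
\[
\sum_{k=1}^m\nu^{\otimes(k-1)}\otimes h\otimes\mu^{\otimes(m-k)}
\]
is a homotopy between $\mu^{\otimes m}$ and $\nu^{\otimes m}$. Each of $\mu,\nu,h$ sends a basis tensor containing $v$ to a multiple of $v$. So the homotopy sends $\cI\otimes R+R\otimes\cI$ into $\cI$, and it descends to $R/\cI$.
\end{proof}

\begin{remark}\label{rem:wording}
Let $S$ be the linear span of the monomials $u_\sigma t_{\omega\setminus\sigma}$ with $\omega\in\row\Lambda$ and $\sigma\in K_\omega$. We have
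\begin{equation}\label{eqn:triangular}
u_\sigma t_{\omega\setminus\sigma}=2^{-|\omega|}\sum_{\sigma\subseteq\eta\subseteq\omega}[\sigma,\eta],
\end{equation}
and averaging over $\Gamma$ deletes the terms with $\eta\notin\row\Lambda$. By triangularity, averaging is an isomorphism of complexes $S\to(R/\cI)^\Gamma$. Thus Corollary~\ref{cor:dga} gives a ring isomorphism $H^\ast(M;G)\cong H(S,d)$, with the product on $H(S,d)$ transported by averaging.

This is how Theorem~4.5 of \cite{CP17} should be read. The 2013 version states it for the \emph{subalgebra generated} by $S$, which Proposition~4.4 there identifies with the invariants. That subalgebra can be too large, as the pair $(K,\Lambda)$ of Example~4.3 of the same paper shows.
\end{remark}

\begin{example}
Let $G=\Q$, let $K$ be the cycle with edges $12,23,34,14$, and let $\Lambda$ have rows $\{1,3\}$ and $\{2,3,4\}$. Then $M$ is the Klein bottle. The complexes $K_\omega$ for nonzero $\omega\in\row\Lambda$ are a pair of points and two paths, so Theorem~\ref{thm:main} gives the Betti numbers $1,1,0$. The subalgebra generated by $S$, however, contains the $2$-cocycle
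\[
u_1t_3\cdot u_2t_3t_4=u_1u_2t_3t_4.
\]
By \eqref{eqn:triangular}, its component in $A_{[4]}$ represents a generator of $\widetilde H^1(K)$. So it is not a coboundary, even in $R/\cI$.
\end{example}

\section{Construction of odd torsion by blow-ups}\label{sec:torsion}

We use two standard facts about a smooth projective fan in $\R^n$.
\begin{enumerate}
\item The real locus of its toric variety is the small cover $M(K,\lambda)$, where $K$ is the underlying simplicial complex of the fan and $\lambda(i)$ is the primitive generator of the $i$-th ray modulo $2$. See \cite{DJ91} or \cite[Section~1]{CC}.
\item If two primitive ray generators $\mathbf a,\mathbf b$ span a cone of the fan, then the star subdivision at $\mathbf a+\mathbf b$ is again smooth and projective. It is the fan of the blow-up along the corresponding orbit closure \cite[Section~3.3]{CLS}.
\end{enumerate}

A simplicial complex is \emph{flag} if each of its minimal non-faces has two elements. Barycentric subdivisions are flag, and adding isolated vertices preserves flagness.

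\begin{lemma}\label{lem:flag}
Let $L$ be a flag complex on $[n]$, with $n\ge2$ even. There is a smooth projective fan in $\R^n$ such that $K_\omega=L$ for some $\omega\in\row\Lambda$.
\end{lemma}

\begin{proof}
Start with the fan of $\mathbb{CP}^n$. Its rays are generated by the coordinate vectors $\e_1,\dotsc,\e_n$ and by $-\e_1-\dotsb-\e_n$. Let $\omega=[n]$ index the first $n$ rays, so that $K_\omega$ is initially a full simplex.

For each non-edge $\{i,j\}$ of $L$, in any order, subdivide at $\e_i+\e_j$. This step removes from $K_\omega$ exactly the faces containing $\{i,j\}$. It adds none, since every new face contains the new vertex. In particular, the pairs not yet treated still span cones, so the process can continue. At the end $K_\omega=L$, because $L$ is flag.

The coordinate sums of the generators $\e_i$, $\e_i+\e_j$ and $-\e_1-\dotsb-\e_n$ are $1$, $2$ and $-n$. As $n$ is even, the sum of all rows of $\Lambda$ is $\omega$.
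\end{proof}

\begin{theorem}[Choi--Park \cite{CP17}]\label{thm:torsion}
Let $q>1$ be odd. In every sufficiently large even dimension, there is a smooth projective toric variety whose real locus $M$ has an element of order $q$ in $H^3(M;\Z)$. Each such $M$ is both a real toric manifold and a small cover.
\end{theorem}

\begin{proof}
Attach a disk to a circle by a map of degree $q$. Triangulate the result, subdivide barycentrically, and add isolated vertices. For every large even $n$, this yields a flag complex $L$ on $[n]$ with $\widetilde H^2(L;\Z[\frac12])\cong\Z_q$. Let $M$ come from the fan of Lemma~\ref{lem:flag}. By Theorem~\ref{thm:main}, $\Z_q$ is a direct summand of
\[
H^3(M;\Z[\tfrac12])\cong H^3(M;\Z)\otimes\Z[\tfrac12].
\]
Since $H^3(M;\Z)$ is finitely generated, the torsion subgroup of the right-hand side is the odd torsion subgroup of $H^3(M;\Z)$.
\end{proof}

\begin{remark}
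Realizing a complex as a full subcomplex of a polytopal sphere, by cutting at its minimal non-faces, goes back to Bosio and Meersseman \cite{BM06}. A version with stellar subdivisions is in \cite{LW}. The idea of making all minimal non-faces even and then summing the rows of $\Lambda$ is from \cite{CP17}, where evenness is arranged by simplicial wedges. For a flag complex it is automatic.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBCG} A.~Bahri, M.~Bendersky, F.~R. Cohen and S.~Gitler, \emph{Cup-products for the polyhedral product functor}, Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012), 457--469.

\bibitem{BM06} F.~Bosio and L.~Meersseman, \emph{Real quadrics in $\mathbb{C}^n$, complex manifolds and convex polytopes}, Acta Math. \textbf{197} (2006), 53--127.

\bibitem{Ca} L.~Cai, \emph{On products in a real moment-angle manifold}, J. Math. Soc. Japan \textbf{69} (2017), 503--528; arXiv:1410.5543.

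\bibitem{CC} L.~Cai and S.~Choi, \emph{Integral cohomology groups of real toric manifolds and small covers}, Mosc. Math. J. \textbf{21} (2021), 467--492; arXiv:1604.06988.

\bibitem{CKT} S.~Choi, S.~Kaji and S.~Theriault, \emph{Homotopy decomposition of a suspended real toric space}, Bol. Soc. Mat. Mex. \textbf{23} (2017), 153--161; extended version, arXiv:1503.07788.

\bibitem{CP17} S.~Choi and H.~Park, \emph{On the cohomology and their torsion of real toric objects}, Forum Math. \textbf{29} (2017), 543--553. Statements and numbering are cited from the November 2013 version, arXiv:1311.7056.

\bibitem{CP20} S.~Choi and H.~Park, \emph{Multiplicative structure of the cohomology ring of real toric spaces}, Homology Homotopy Appl. \textbf{22} (2020), 97--115; arXiv:1711.04983.

\bibitem{CLS} D.~A. Cox, J.~B. Little and H.~K. Schenck, \emph{Toric Varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

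\bibitem{Da87} M.~W. Davis, \emph{The homology of a space on which a reflection group acts}, Duke Math. J. \textbf{55} (1987), 97--104.

\bibitem{DJ91} M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{Fr} M.~Franz, \emph{The cohomology rings of real toric spaces and smooth real toric varieties}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{152} (2022), 720--737; arXiv:2008.08961.

\bibitem{Ha} A.~Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, 2002.

\bibitem{IFM} H.~Ishida, Y.~Fukukawa and M.~Masuda, \emph{Topological toric manifolds}, Mosc. Math. J. \textbf{13} (2013), 57--98; arXiv:1012.1786.

\bibitem{LW} X.~Li and G.~Wang, \emph{A moment-angle manifold whose cohomology is not torsion free}, arXiv:1705.05531.

\bibitem{Su} A.~I. Suciu, \emph{The rational homology of real toric manifolds}, arXiv:1302.2342.

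\bibitem{Tr} A.~Trevisan, \emph{Generalized Davis--Januszkiewicz spaces and their applications in algebra and topology}, Ph.D. thesis, Vrije Universiteit Amsterdam, 2012.

\bibitem{Yu} L.~Yu, \emph{A generalization of moment-angle manifolds with non-contractible orbit spaces}, arXiv:2011.10366.

\end{thebibliography}

\end{document}
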